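\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\half}{\tfrac12}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\title{The Continuum Limit of Measure-Mashed Scalar Fields\\ In Four and More Spacetime Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Klauder has proposed an $O(\hbar^2)$ counterterm meant to give a nontrivial, covariant, divergence-free quantization of $\varphi^4_n$. We determine the continuum limit of his lattice Hamiltonian rigorously, at fixed volume, for every $n\ge4$ and all nonnegative bare parameters. The ground state converges in norm to that of one radial anharmonic oscillator, and the sharp-time field converges to white noise multiplied by the coordinate of that oscillator. As he predicted, these limits are non-Gaussian and mutually equivalent, and their perturbation series are finite term by term, although the renormalizations differ from his. We also prove that every excitation has energy at least of order $\hbar/a$, where $a$ is the lattice spacing. The limit is therefore never a relativistic field. Uniform bounds on the ground-state energy and on all mass moments are proved for every $n\ge2$.
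\end{abstract}

\tableofcontents

\section{Introduction}
Lattice $\varphi^4_n$ models with the usual renormalizations have only Gaussian continuum limits for $n\ge5$ \cite{aiz,fro} and for $n=4$ \cite{adc}. These theorems concern a definite class of lattice actions, and it is still debated whether an interacting theory can be reached from outside that class \cite{ragin}. One concrete candidate is due to Klauder \cite{K}. He adds a counterterm that multiplies the ground-state distribution by a singular homogeneous weight. The weight turns the radial measure $\kappa^{N-1}d\kappa$ of $N$ lattice variables into $\kappa^{R-1}d\kappa$ with $R$ fixed, an operation he calls \emph{measure mashing}. He argues that the continuum limit is non-Gaussian, that its perturbation series is finite, that different parameters give equivalent measures, and that it describes a covariant field.

That argument is heuristic. An unknown factor in the ground state is dropped, and functions of the angular variables are replaced by estimates of their averages. Our goal is to compute the limit. For $n\ge4$ we prove the first three claims for the limiting sharp-time field, after correcting the mass and coupling renormalizations. We prove that the fourth claim fails for all nonnegative bare parameters.

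We begin with the one-variable model that will turn out to be the answer. Section 2 treats a soluble lattice model and extracts three of its properties. Section 3 restores the gradient and quartic terms and states the results, and Section 4 proves them. The Appendix contains the analysis of the angular variables.

\subsection{A Model with One Variable}\label{one}
Fix $R>0$ and $\omega,\lambda\ge0$, not both zero. On $L^2(\kappa^{R-1}d\kappa)$, $\kappa>0$, consider
\begin{equation}\label{radial}
-\half\Big(\frac{d^2}{d\kappa^2}+\frac{R-1}{\kappa}\frac d{d\kappa}\Big)+U(\kappa),
\qquad U=\half\omega^2\kappa^2+\lambda\kappa^4,
\end{equation}
with eigenfunctions regular at the origin. Its normalized ground state $\psi_*$ is positive and rapidly decreasing. Call its energy $E_*$.

Let $\kappa$ have the distribution $\psi_*^2\kappa^{R-1}d\kappa$, and let $W$ be an independent Gaussian white noise on the unit torus. The field $\kappa W$ has the characteristic functional
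\begin{equation}\label{char}
C_{\omega,\lambda}(f)=\int_0^\infty e^{-\frac12\kappa^2\int f^2}\,\psi_*(\kappa)^2\,\kappa^{R-1}d\kappa .
\end{equation}
For $\lambda=0$ this equals $(1+\int f^2/2\omega)^{-R/2}$. Three properties follow.

First, the fourth cumulant is $3\Var(\kappa^2)(\int f^2)^2>0$, so \emph{the field is not Gaussian}. Second, $\kappa^2=\lim J^{-1}\sum_{j\le J}[\kappa W(e_j)]^2$ for any orthonormal basis $e_j$, so $\kappa$ is a function of the field. Hence \emph{any two of these measures are equivalent}, the density being the ratio of the two functions $\psi_*(\kappa)^2$. Third, for $\omega>0$ the operator $\kappa^4$ is five-diagonal in the Laguerre eigenbasis at $\lambda=0$. Thus \emph{every term in the expansion of $E_*$ and of \eqref{char} in powers of $\lambda$ is finite}.

\section{A Soluble Lattice Model}
\subsection{Earlier Work and Borrowed Tools}
Measure mashing grew out of the exact solution of the ultralocal models \cite{book}. The counterterm of \cite{K} is advocated again in \cite{K13,K14}, with heuristic arguments and a report of preliminary Monte Carlo data. Later studies \cite{FK,F} are numerical and use a different, single-site counterterm. We know of no earlier theorem on the continuum limit of the model in \cite{K}. Gaussian mixtures like \eqref{char} occur in Klauder's rotationally symmetric models (see \cite{K13}), where a symmetry forces them. Our Hamiltonian has no such symmetry.

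Several tools are borrowed. Magazinov and Peled \cite{MP} localize degenerate convex random surfaces by combining inequalities of Brascamp--Lieb type with chessboard estimates. The Appendix follows that strategy, but we need a multi-site interaction and exponential moments of a prescribed order, which their theorem does not supply. The use of coordinate reflections in variance bounds is taken from \cite{Kl,BC}. Inequality \eqref{harnack} below is of Li--Yau type, and the moment bound in Section \ref{nodiv} uses Agmon's method.

\subsection{The Mashed Measure}
Let $k$ run over a periodic spatial lattice of dimension $s=n-1$, with $N=L^s$ sites and spacing $a$. As in \cite{K}, the continuum limit is $L\to\infty$ with $La$ fixed, so that $R=2ba^sN$ is fixed; here $b>0$ is the constant in the counterterm. We take $L$ even and large. Constants $c,C>0$ do not depend on $L$, and functions are real.

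Let $B_k$ consist of $k$ and its $2s$ neighbors. Put $D=2s+1$ and $\gamma=1-R/N$. For $x\in\mathbb R^N$ set $\kappa=|x|$, $\eta=x/\kappa$, and
\[
Y_k=\sum_{l\in B_k}x_l^2,\qquad \rho(x)={\rm const}\prod_kY_k^{-\gamma/2}.
\]
The weight $\rho$ is homogeneous of degree $R-N$, and it is locally integrable by \eqref{partition} in the Appendix. We fix the constant so that
\[
d\nu\equiv\rho\,dx=\kappa^{R-1}d\kappa\,d\sigma(\eta),
\]
with $\sigma$ a probability measure on the sphere. Norms and inner products refer to $L^2(\nu)$. Let $h_0$ be the operator of the closed form
\[
h_0[f]=\half\int|\nabla f|^2d\nu,
\]
defined on all $f\in L^2(\nu)$ with weak gradient in $L^2(\nu)$.

\textbf{[Remark:} For each $L$, $\rho$ is a Muckenhoupt $A_1$ weight. On a cube of side $r$, any $Y_k$ that contains a coordinate of size at least $2r$ at the center is comparable to a constant. The other factors, say $j$ of them, form a homogeneous, locally integrable function of coordinates of size at most $3r$. Its mean and its infimum on the cube are both comparable to $r^{-\gamma j}$. For $A_1$ weights, $C_c^\infty$ is a form core and the form domain embeds compactly in $L^2_{\rm loc}(\nu)$ \cite{FKS,Kil,HK}. So $h_0$ plus a continuous potential tending to infinity has discrete spectrum. Its ground state is unique and positive, since the semigroup is irreducible.\textbf{]}

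Radial functions reduce $h_0$, which acts on them as the differential operator in \eqref{radial}. Thus $h_0+\half\kappa^2$ is soluble, with ground state $e^{-\kappa^2/2}$ and energy $R/2$ for every $L$. Also, if $P_t=e^{-th_0}$ and $p_t\propto e^{-\kappa^2/2t}$ with $\int p_t\,d\nu=1$, then $P_tp_u=p_{t+u}$.

In the variables $y_k=x_k^2=e^{v_k}$, the distribution $e^{-\kappa^2}d\nu$ is proportional to $e^{-\Phi}dv$, where
\[
\Phi=\frac\gamma2\sum_k\ln Y_k-\half\sum_kv_k+\sum_ky_k .
\]
\emph{This function is convex.} Its Hessian in a direction $\xi$ is
\begin{equation}\label{hess}
\Phi''[\xi]=\frac\gamma2\sum_kS_k+\sum_ky_k\xi_k^2,
\end{equation}
where
\[
S_k=\sum_{l\in B_k}\frac{y_l}{Y_k}(\xi_l-\zeta_k)^2,\qquad
\zeta_k=\sum_{l\in B_k}\frac{y_l}{Y_k}\xi_l .
\]
We may therefore use the Brascamp--Lieb inequality \cite{BL}. For the normalized measure $e^{-\Phi}dv$, or its restriction to a convex set, it states that
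\begin{equation}\label{BL}
\Var F\le\Big\langle\sup_\xi\,(\xi\cdot\nabla_vF)^2/\Phi''[\xi]\Big\rangle .
\end{equation}

\subsection{Lessons from the Soluble Model}
\textbf{Property A.} \emph{Let $s\ge3$ and $c_L=\int\sum_k\eta_k^4\,d\sigma$. Then $1\le Nc_L\le C$. For uniformly bounded numbers $f_k$,}
\[
\sum_kf_k\eta_k^2-\frac1N\sum_kf_k\to0,\qquad
\frac1{c_L}\sum_k\eta_k^4\to1\qquad\text{\emph{in} }L^1(\sigma).
\]
This is proved in the Appendix.

\medskip\noindent
\textbf{Property B.} \emph{Let $f_k^\pm$ be the even and odd parts of $f$ in the variable $x_k$. Then}
\begin{gather}
\|f_k^-/x_k\|\le2\|\partial_kf\|,\label{hardy}\\
\min_{z\in\mathbb R}\int_{\kappa\le K}(f-z)^2d\nu\le\Big(4K^2+\frac{e^{K^2}}4\Big)\int_{\kappa\le K}|\nabla f|^2d\nu.\label{poinc}
\end{gather}

\emph{Proof.} Hardy's inequality $\int_0^ru^2/x^2\le4\int_0^ru'^2$ holds for every $r$ when $u(0)=0$. It therefore holds with any nonincreasing weight. Since $\rho$ is even and nonincreasing in $|x_k|$, we get \eqref{hardy}, and also its version on the ball $\kappa\le K$.

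Let $\bar f$ be the average of $f$ over all sign changes. On the ball,
\[
\int(f-\bar f)^2d\nu\le\sum_k\int(f_k^-)^2d\nu\le4K^2\int|\nabla f|^2d\nu .
\]
The ball is convex in $v$, and $\Phi''[\xi]\ge\sum y_k\xi_k^2$. So \eqref{BL} gives $\Var\bar f\le\frac14\av{|\nabla_x\bar f|^2}\le\frac14\av{|\nabla_xf|^2}$ for the weight $e^{-\kappa^2}d\nu$ on the ball. Removing the factor $e^{-\kappa^2}$ costs at most $e^{K^2}$. \hfill$\square$

\medskip
Call a function \emph{increasing} if it is even in each $x_k$ and nondecreasing in each $|x_k|$. Define \emph{decreasing} likewise.

\medskip\noindent
\textbf{Property C.} \emph{$P_t$ preserves the nonnegative decreasing functions in $L^2(\nu)$. If $F\ge0$ is in $L^2(\nu)$ and is even in each $x_k$, then}
\begin{equation}\label{harnack}
P_tF\ge e^{-\kappa^2/2t}\,(F,p_t).
\end{equation}

\emph{Proof.} Replace each $Y_k$ by $Y_k+\epsilon$, obtaining $\rho_\epsilon$ and $P_t^\epsilon$. The associated diffusion $X$ has the bounded Lipschitz drift
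\[
-\frac\gamma2\,x_k\sum_{j\in B_k}(Y_j+\epsilon)^{-1}.
\]
The absolute values $Z_k=|X_k|$ form a reflected diffusion whose $k$th drift is nondecreasing in the other coordinates. For two copies driven by the same noise, $\sum_k(Z_k-Z_k')_+$ grows at a rate bounded by a constant times itself. By Gronwall's lemma, ordered starting points stay ordered. Hence $P_t^\epsilon$ preserves decreasing functions.

Transport the forms to $L^2(dx)$ by multiplying by $\rho_\epsilon^{1/2}$. They converge in the sense of Mosco as $\epsilon\to0$. The lower bound follows from weak lower semicontinuity for each fixed weight $\rho_{\epsilon'}$ and from $\rho_{\epsilon'}\uparrow\rho$. The recovery sequence is $\rho_\epsilon^{1/2}f$. The semigroups therefore converge strongly \cite{Mosco}, and $P_t^\epsilon F\to P_tF$ almost everywhere along a subsequence. This proves the first assertion.

For \eqref{harnack}, density lets us take $F$ to be the convolution of a Gaussian of variance $\theta$ with a continuous, compactly supported function that is nonnegative and even in each $x_k$. Then $F=e^{-\kappa^2/2\theta}F_1$, where $F_1$ is a positive mixture of products $\prod_k\cosh(x_kx_k'/\theta)$ and so is increasing. The regularized generator maps $\kappa^2$ to
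\[
q=N-\gamma\sum_jY_j/(Y_j+\epsilon),
\]
which is bounded and decreasing. Put $r(u)=t+\theta-u$. By It\^o's formula, $\exp\{-|X_u|^2/2r(u)+\int_0^uq/2r\}$ is a bounded martingale. Girsanov's theorem gives
\[
e^{\kappa^2/2(t+\theta)}P_t^\epsilon F(x)=\widehat{\mathbb E}_x\Big[F_1(X_t)\exp\Big(-\int_0^t\frac{q(X_u)}{2r(u)}\,du\Big)\Big],
\]
where the process now has the extra drift $-x/r(u)$. That drift also preserves order, so the right side is increasing.

Letting $\epsilon\to0$, we find that $e^{\kappa^2/2(t+\theta)}P_tF$ is increasing. At almost every $x$ it therefore dominates the bounded function $P_tF$ on a neighborhood of the origin. So it is at least $\lim_{u\to0}(P_tF,p_u)=(F,p_t)$, which implies \eqref{harnack}. \hfill$\square$

\section{Models with Gradient and Quartic Terms}
\subsection{The Lattice Hamiltonian}
Up to an additive constant, the Hamiltonian of \cite[Sec.~3.3]{K} is
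\begin{align*}
{\cal H}={}&\frac{\hbar^2}{2a^s}\sum_k\Big[-\frac{\partial^2}{\partial\phi_k^2}+\rho(\phi)^{-1/2}\frac{\partial^2\rho(\phi)^{1/2}}{\partial\phi_k^2}\Big]
+\frac{a^{s-2}}2\sum_{\av{kl}}(\phi_k-\phi_l)^2\\
&+\frac{a^s}2\big(m_0^2+sL^{-2s}a^{-2}\big)\sum_k\phi_k^2+\lambda_0a^s\sum_k\phi_k^4 ,
\end{align*}
where $\av{kl}$ runs over bonds. The second term in brackets is the counterterm. We allow $m_0^2\ge0$ and $\lambda_0\ge0$ to depend on $L$ in any way.

Choose a scale $\Omega\ge1$, possibly depending on $L$, and put $\phi_k=(\hbar a^{1-s}/\Omega)^{1/2}x_k$. Away from the zeros of the $Y_k$,
\begin{equation}\label{H}
{\cal H}=\frac{\hbar\Omega}a\,\rho^{1/2}\,h\,\rho^{-1/2},\qquad
h=h_0+\alpha G+\half\mu^2\kappa^2+g\sum_kx_k^4,
\end{equation}
where
\[
G=\half\sum_{\av{kl}}(x_k-x_l)^2,\quad
\alpha=\frac1{\Omega^2},\quad
\mu^2=\frac{m_0^2a^2+sL^{-2s}}{\Omega^2},\quad
g=\frac{\hbar\lambda_0a^{3-s}}{\Omega^3}.
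\]
We define ${\cal H}$ by \eqref{H}, with $h$ a form sum. This is the self-adjoint realization whose ground state carries the factor $\rho^{1/2}$, as \cite{K} requires. Let $E_0<E_1$ be the lowest eigenvalues of $h$, and let $\Psi>0$ be its normalized ground state.

\textbf{[Remark:} Time has to be kept continuous. Near a point where exactly one $Y_j$ vanishes,
\[
\rho^{-1/2}\Delta\rho^{1/2}=-\frac\gamma2\Big(D-2-\frac\gamma2\Big)Y_j^{-1}+O(Y_j^{-1/2}).
\]
The discrete-time action written in \cite{K} thus has a Boltzmann factor that grows like $e^{{\rm const}/Y_j}$, and its partition function is infinite.\textbf{]}

\subsection{Statement of the Results}
Averaging the potential in \eqref{H} over $\sigma$ gives $\half\omega_L^2\kappa^2+\lambda_L\kappa^4$, where
\begin{equation}\label{eff}
\omega_L^2=2s\alpha+\mu^2,\qquad\lambda_L=g\,c_L .
\end{equation}

\noindent\textbf{Theorem 1.} \emph{Let $s\ge1$ and $\Omega=1$, and let $\omega_L,\lambda_L$ be bounded. Then $E_0$ and $\int e^{2\kappa}\Psi^2d\nu$ are bounded uniformly in $L$.}

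\medskip\noindent
\textbf{Theorem 2.} \emph{Let $s\ge3$, and suppose that $(\omega_L,\lambda_L)\to(\omega,\lambda)\ne(0,0)$. Then the bounds of Theorem 1 hold, and:}
\begin{enumerate}
\item[(i)] \emph{$E_0\to E_*$ and $\|\Psi-\psi_*(\kappa)\|\to0$.}
\item[(ii)] \emph{For every continuous $f$ on the unit torus,}
\[
\int e^{\,i\sum_kf(k/L)x_k}\,\Psi^2d\nu\to C_{\omega,\lambda}(f).
\]
\item[(iii)] \emph{$c\le E_1-E_0\le C$ for all large $L$.}
\end{enumerate}

The hypothesis of Theorem 2 excludes no bare parameters. The quantity $\omega_L+\lambda_L^{1/3}$ is proportional to $1/\Omega$ and exceeds $1$ at $\Omega=1$. We can thus always choose $\Omega\ge1$ to make it equal to $1$. Every sequence of parameters then has a subsequence to which the theorem applies. Arguing by contradiction, we obtain the following consequence.

\medskip\noindent
\textbf{Corollary.} \emph{For $s\ge3$ there are $c>0$ and $L_1$, depending only on $s$ and $R$, such that the gap of ${\cal H}$ is at least $c\hbar/a$ for all even $L\ge L_1$ and all $m_0^2,\lambda_0\ge0$.}

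\section{The Continuum Limit}
Radial trial functions and \eqref{eff} show that $0\le E_0<E_1\le C$ under the hypotheses of either theorem. Under those of Theorem 2 they also give
\begin{equation}\label{upper}
E_0\le h[\psi_*]=E_*+o(1).
\end{equation}
The difficulty lies in the lower bounds, because a state of bounded energy may live on directions $\eta$ that are very rare for $\sigma$. We deal with this by bounding the potential below by an increasing function, whose ground state is controlled pointwise by Property C. Form inequalities are proved for $f\in C_c^\infty$ and extended by continuity.

\subsection{Absence of Divergences}\label{nodiv}
Let $\chi_k=x_k^2/(1+x_k^2)$, and let $l$ be the neighbor of $k$ in a fixed direction. We have
\[
|\partial_k\ln\rho|\le D/|x_k|,\qquad|\partial_k\chi_k|\le2\chi_k/|x_k|,\qquad\chi_k/|x_k|\le\chi_k^{1/2}.
\]
The identity $\int\partial_k[(x_k-x_l)\chi_kf^2\rho]\,dx=0$ therefore gives
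\[
\int\chi_kf^2d\nu\le\int|x_k-x_l|\Big[(D+2)\chi_k^{1/2}f^2+2|f\,\partial_kf|\Big]d\nu .
\]
Apply the Schwarz inequality, sum over $k$, and use $\alpha\le1$. The result is
\begin{equation}\label{coerc}
\alpha\int\Big(G+\sum_k\chi_k\Big)f^2d\nu\le C\,h[f].
\end{equation}

We claim that \emph{for each $E$ there is a $K$ such that, for large $L$,}
\begin{equation}\label{tight}
\|f\|=1,\quad h[f]\le E\quad\Longrightarrow\quad\int_{\kappa\le K}f^2d\nu\ge\half .
\end{equation}
Suppose first that $\alpha\ge c$, as in Theorem 1. By \eqref{coerc} there is a constant $A$ such that $G+\sum\chi_k\le A$ on a set carrying half of $f^2d\nu$. On that set at most $2A$ sites have $|x_k|>1$. If $N>2A$, each such site is joined to a site with $|x_l|\le1$ by a self-avoiding path of at most $2A$ steps. The Schwarz inequality along the path gives $|x_k|\le1+2A$. Hence $\kappa^2\le A[1+(1+2A)^2]$.

In Theorem 2 the only other possibility is $\mu^2+\lambda_L\ge c$. The potential is at least $\half\mu^2\kappa^2+\lambda_L\kappa^4/(Nc_L)$, so \eqref{tight} then follows from Property A.

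Now put $u=\min(\kappa,r)$. The eigenvalue equation gives
\[
h[e^u\Psi]=E_0\|e^u\Psi\|^2+\half\big\||\nabla u|\,e^u\Psi\big\|^2\le(E_0+\half)\|e^u\Psi\|^2 .
\]
By \eqref{tight}, $\|e^u\Psi\|^2\le2\int_{\kappa\le K}e^{2u}\Psi^2d\nu\le2e^{2K}$. Letting $r\to\infty$ proves Theorem 1, as well as the same bounds in Theorem 2. From here on we assume the hypotheses of Theorem 2.

\subsection{Reduction to an Increasing Potential}
Let $\delta=N^{-1/8}$, and let $\tau_k$ be $x_k$ clipped to the interval $[-\delta,\delta]$. Clipping shortens differences, so
\[
G\ge s\sum_k\tau_k^2-\half\sum_k\tau_kT_k,\qquad T_k=\sum_{l\in B_k\setminus\{k\}}\tau_l .
\]
The function $\tau_kT_k$ is odd in $x_k$ and bounded by $2s\delta^2$. The region $|x_k|>1$ contributes at most $4s\delta^2\int\chi_kf^2d\nu$ to $|\int\tau_kT_kf^2d\nu|$. By \eqref{hardy}, the remaining region contributes
\[
2\,\Big|\int_{|x_k|\le1}\tau_kT_k\,f_k^+f_k^-\,d\nu\Big|
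\le C\delta^2\,\|\chi_k^{1/2}f\|\,\|\partial_kf\| .
\]
Summing over $k$ and using \eqref{coerc}, we get $\alpha|\int\sum_k\tau_kT_kf^2d\nu|\le C\delta^2h[f]$. Therefore
\begin{equation}\label{compare}
(1+C\delta^2)\,h\ge h_0+M,
\end{equation}
where
\[
M=\min\Big\{U(\kappa),\ s\alpha\sum_k\tau_k^2+\half\mu^2\kappa^2+g\sum_kx_k^4\Big\}.
\]
The potential $M$ is increasing, and for each $L$ it tends to infinity with $\kappa$.

At fixed $\kappa$, the $\sigma$-probability that some $|x_k|$ exceeds $\delta$ is at most $\kappa^4c_L/\delta^4$, which tends to zero. With Property A, this shows that $M\to U(\kappa)$ in $\sigma$-probability. Since $0\le M\le U$, dominated convergence yields
\begin{equation}\label{MU}
\int(U-M)\,\psi_*\,d\nu\to0 .
\end{equation}

\subsection{The Comparison Ground State}
Let $\varphi>0$ be the ground state of $h_0+M$, with energy $E_M$. Clearly $0\le E_M\le E_*$. By Property C and the Trotter formula, $e^{-t(h_0+M)}p_1$ is decreasing. Letting $t\to\infty$ shows that $\varphi$ is decreasing.

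Since $p_u\,d\nu$ concentrates at the origin as $u\to0$, and $\varphi\le e^{E_M}P_1\varphi$, it follows that almost everywhere
\[
\varphi\le\liminf_{u\to0}\,(\varphi,p_u)\le e^{E_*}(\varphi,p_1).
\]
Thus $\varphi$ is bounded. Normalize it so that its essential supremum is $1$. Then $(\varphi,p_1)\ge e^{-E_*}$.

For a lower bound, note that $M\le A+U^2/A$ for any $A>0$. Duhamel's formula and \eqref{harnack} give
\[
\varphi\ge e^{-A}e^{-(h_0+U^2/A)}\varphi
\ge e^{-A}\Big[e^{-\kappa^2/2-E_*}-\frac1A\int_0^1P_tU^2\,dt\Big].
\]
On radial functions $P_t$ is the semigroup of the Bessel process of dimension $R$. So $P_tU^2$ is a polynomial in $t$ and $\kappa^2$ that does not depend on $L$. Taking $A$ large, we find
\begin{equation}\label{twosided}
c_K\le\varphi\le1\qquad\text{for }\kappa\le K .
\end{equation}
\emph{This bound holds in every direction $\eta$, however rare, and uniformly in $L$.}

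The eigenvalue equations for $\varphi$ and $\psi_*$ give
\[
(E_*-E_M)(\varphi,\psi_*)=(\varphi,(U-M)\psi_*).
\]
By \eqref{MU} and \eqref{twosided}, $E_M\to E_*$.

\subsection{The Gap and the Limiting Field}
The ground-state representation reads
\[
h_0[f]+\int(M-E_M)f^2d\nu=\half\int|\nabla(f/\varphi)|^2\varphi^2d\nu .
\]
Restrict the right side to $\kappa\le K$, and apply \eqref{twosided} and \eqref{poinc}. Together with \eqref{compare}, this shows that every unit vector $f$ satisfies
\begin{equation}\label{main}
(1+C\delta^2)\,h[f]\ge E_M+c_K'\min_z\int_{\kappa\le K}(f-z\varphi)^2d\nu .
\end{equation}
In particular $E_0\ge E_*-o(1)$, so $E_0\to E_*$ by \eqref{upper}.

Choose $K$ from \eqref{tight}, with $E$ an upper bound for $E_1$. The span of the first two eigenfunctions contains a unit vector $f$ with $\int_{\kappa\le K}f\varphi\,d\nu=0$. For this vector the minimum in \eqref{main} is at least $\half$. Hence $E_1\ge E_*+c_K'/2-o(1)$, which proves (iii). Next,
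\[
(E_1-E_0)\,[1-(\Psi,\psi_*)^2]\le h[\psi_*]-E_0\to0,
\]
and both functions are positive. This proves (i).

By (i) we may replace $\Psi$ by $\psi_*$ in (ii). Under $\psi_*^2d\nu$ the signs of the $x_k$ are independent and uniform, given the absolute values. With $f_k=f(k/L)$, their average is
\[
\prod_k\cos(f_k\kappa\eta_k)=e^{-\frac12\kappa^2\sum_kf_k^2\eta_k^2}+O\Big(\kappa^4\sum_k\eta_k^4\Big).
\]
Property A now gives \eqref{char}. This completes the proof of Theorem 2.

\subsection{Field Strength, Mass, and Coupling Constant}
The renormalized smeared field is
\[
Z^{-1/2}\sum_kf_k\phi_k\,a^s=\Big(\frac{\hbar a^{s+1}}{\Omega Z}\Big)^{1/2}\sum_kf_kx_k .
\]
A finite nonzero limit therefore requires $Z\asymp a^{s+1}/\Omega$. The model with $m_0=\lambda_0=0$, called pseudofree in \cite{K}, is obtained with $\Omega=1$ and has $(\omega,\lambda)=(\sqrt{2s},0)$. The models connected to it as $\omega^2\to2s$ and $\lambda\to0$ are given by
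\begin{equation}\label{ren}
Z\propto a^{s+1},\qquad m_0^2=\frac{\omega^2-2s}{a^2},\qquad
\lambda_0=\frac{\lambda\,a^{s-3}}{\hbar\,c_L}\asymp\lambda\,a^{-3}.
\end{equation}
\emph{With these choices the sharp-time limit exists and has the three properties of Section \ref{one}.}

The prescription in \cite{K} is $Z\propto N^{-2}a^{1-s}$, $m_0^2\propto N/a$, and $\lambda_0\propto N^3a^{s-2}$. Its $Z$ agrees with \eqref{ren}, but the other two constants are too large. For positive coupling they force $\Omega\asymp L^{(2s-1)/3}$ and $\omega=0$. The field normalized as in \cite{K} then tends to zero in probability.

\subsection{Absence of Propagation}
Let $O$ be any lattice observable, elementary or composite and renormalized in any way, with $O\Psi\in L^2(\nu)$. Its connected Euclidean correlation at physical time $t$ is
\[
{\cal S}_L(t)=\big(O\Psi,e^{-t\Omega(h-E_0)/a}O\Psi\big)-(\Psi,O\Psi)^2 .
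\]
By the Corollary and the spectral theorem,
\[
0\le{\cal S}_L(t)\le e^{-ct/2a}\,{\cal S}_L(t/2).
\]
\emph{If these correlations stay finite at every $t>0$, they tend to zero at every $t>0$.} For a relativistic field the same quantity is the Laplace transform of a nonzero positive measure, for suitable smearing, unless the field is a multiple of the identity. So no choice of $Z$, $m_0^2\ge0$ and $\lambda_0\ge0$ produces such a field, not even a free one. Sending the volume to infinity afterwards cannot change this.

\section{Extension to Higher Powers}
The Appendix proves Property A for $\sum_k\eta_k^{2j}$ whenever $j<s$, with mean of order $N^{1-j}$. The rest of the proof uses only that the interaction is an increasing polynomial, together with the bound $\sum_kx_k^{2j}\ge N^{1-j}\kappa^{2j}$. Theorem 2 and the Corollary therefore hold for any nonnegative combination of the powers $\varphi^{2j}$ with $j<s$. Each such power adds a multiple of $\kappa^{2j}$ to $U$.

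\section{Commentary}
Measure mashing does remove the divergences, and it does make the sharp-time measures equivalent. It achieves this by leaving all dependence on the parameters to the single variable $\kappa$. The gradient term survives only as the contribution $2s\alpha$ to the squared frequency in \eqref{eff}. The departure from a Gaussian comes from this one global amplitude. For the pseudofree model the normalized fourth cumulant is $6/R$, which is inversely proportional to the volume.

We have not constructed an interacting relativistic field; we have shown that this proposal does not yield one for $n\ge4$. For $n=2,3$ we have proved only Theorem 1. Negative $m_0^2$, which the prescription of \cite{K} does not use, is not covered. Neither is the single-site counterterm of \cite{FK,F}.

\section{Appendix: The Direction Field}
We prove Property A. Averages $\av{\cdot}$ refer to the normalized measure $e^{-\Phi}dv$, under which the $\eta_k^2$ have the law given by $\sigma$. Put
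\[
w_k=\ln Y_k,\qquad\bar w=\frac1N\sum_kw_k,\qquad d_k=w_k-v_k\ge0 .
\]
Then $\Phi=\half\sum d_k-\half R\bar w+\kappa^2$, and
\begin{equation}\label{basic}
v_l-v_k\le d_k\quad(l\in B_k),\qquad e^{\bar w}\le D\kappa^2/N .
\end{equation}

\subsection{Local Exponential Moments}
\emph{For $0\le\beta<\half$, large $L$, and every set $\Lambda$ of sites,}
\begin{equation}\label{local}
\big\langle e^{\beta\sum_{k\in\Lambda}d_k}\big\rangle\le C_\beta^{|\Lambda|}.
\end{equation}
Let $I(\beta)=\int e^{\beta\sum d_k-\Phi}dv$, with the sum over all sites. By \eqref{basic}, $2s\sum d_k\ge\sum_{\av{kl}}|v_k-v_l|$. Use $v_0$ and the differences along a spanning tree as coordinates. Integrating first over $v_0$, with $\int\kappa^Re^{-\kappa^2}dv_0=\Gamma(R/2)$, we find
\begin{equation}\label{partition}
I(\beta)\le(D/N)^{R/2}\,\Gamma(R/2)\,\big[4s/(\half-\beta)\big]^{N-1}.
\end{equation}
The region $1\le Ny_k\le e$ gives $I(0)\ge(D/N)^{R/2}c^N$. This proves \eqref{local} when $\Lambda$ is the whole lattice.

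For general $\Lambda$, introduce variables $t_k$ such that the products $t_kY_k$ are independent Gamma variables of shape $\gamma/2$, independent of $v$. The joint density of $(y,t)$ is proportional to
\begin{equation}\label{joint}
\prod_ky_k^{-1/2}e^{-y_k}\,t_k^{\gamma/2-1}\ \exp\Big(-\sum_k\sum_{l\in B_k}t_ky_l\Big).
\end{equation}
This is a nearest-neighbor model, invariant under lattice reflections. It is therefore reflection positive in planes of sites, and for even $L$ it obeys the chessboard estimate \cite{FILS,Bis}. That estimate says that if $f_Q\ge0$ depends on the corners of the unit cube $Q$, and $f_Q^{Q'}$ is its reflected copy in $Q'$, then
\[
\Big\langle\prod_Qf_Q\Big\rangle\le\prod_Q\Big\langle\prod_{Q'}f_Q^{Q'}\Big\rangle^{1/N}.
\]
Let $F_k=1+(t_ky_k)^{-\beta}$. Given $v$, these variables are independent, with means between $e^{\beta d_k}$ and $Ce^{\beta d_k}$. Take $f_Q=\prod_{k\in Q}F_k^{2^{-s}}$ for cubes that meet $\Lambda$, and $f_Q=1$ otherwise. Then
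\[
\big\langle e^{\beta\sum_\Lambda d_k}\big\rangle\le\Big\langle\prod_{k\in\Lambda}F_k\Big\rangle
\le\Big\langle\prod_kF_k\Big\rangle^{2^s|\Lambda|/N}\le C^{|\Lambda|}.
\]

\subsection{An Infrared Bound}
From now on $s\ge3$. Let $k,k'$ be neighbors, let $\Lambda_k$ be the cube of $5^s$ sites centered at $k$, and put $\Theta_k=\frac13\sum_{j\in\Lambda_k}d_j$. In the notation of \eqref{hess}, \emph{for every $\xi$,}
\begin{equation}\label{resist}
(\zeta_k-\zeta_{k'})^2\le Ce^{\Theta_k}\sum_{j\in\Lambda_k}S_j .
\end{equation}
The factor $\frac13$ is essential, since it lets us deduce $\av{e^{\Theta_k}}\le C$ from \eqref{local}.

To prove \eqref{resist}, take $j,l\in\Lambda_k$ with $l\in B_j$, and link $\zeta_j$ to $\xi_l$ when $Y_j/y_l\le De^{\Theta_k}$. A link implies $(\zeta_j-\xi_l)^2\le De^{\Theta_k}S_j$. It is thus enough to join $\zeta_k$ to $\zeta_{k'}$ by a chain of links.

Call $j$ bad if $d_j>\Theta_k+\ln D$, and good otherwise. At most two sites of $\Lambda_k$ are bad. For good $j$, $\zeta_j$ is linked to $\xi_j$. If $j,l$ are good neighbors with $y_l\ge y_j$, then $\zeta_j$ is also linked to $\xi_l$. A cube of dimension at least three stays connected when two sites are removed. So the variables of all good sites are joined to one another.

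It remains to attach $\zeta_k$ to a good site; the same argument applies to $\zeta_{k'}$. Let $i$ maximize $y$ on $B_k$, so that $\zeta_k$ is linked to $\xi_i$. We are done unless both $k$ and $i$ are bad. In that case $i\ne k$, and the other $d$'s in $\Lambda_k$ sum to less than $\Theta_k$. Choose a neighbor $l$ of $k$ with $l-k$ perpendicular to $i-k$, and put $j=i+l-k$. By \eqref{basic},
\[
Y_k\le Dy_i\le De^{d_j+d_l}y_l\le De^{\Theta_k}y_l .
\]
So $\zeta_k$ is linked to $\xi_l$, and $l$ is good. This proves \eqref{resist}.

Now let $\sum q_k=0$, and put $u=(-\Delta)^{-1}q$, where $\Delta$ is the lattice Laplacian. The derivative of $\sum q_kw_k$ in the direction $\xi$ is
\[
\sum_kq_k\zeta_k=\sum_{\av{kl}}(u_k-u_l)(\zeta_k-\zeta_l).
\]
By \eqref{resist} and the Schwarz inequality, its square is at most $C\Phi''[\xi]\sum_{\av{kl}}(u_k-u_l)^2e^{\Theta_k}$. Hence \eqref{BL} gives
\begin{equation}\label{IR}
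\Var\Big(\sum_kq_kw_k\Big)\le C\,q\cdot(-\Delta)^{-1}q .
\end{equation}

\subsection{Moments of a Single Site}
\emph{Let $z_k=e^{v_k-\bar w}$. For every $0<p<s$,}
\begin{equation}\label{mom}
\av{z_0^{\,p}}\le C_p .
\end{equation}
Fix an integer $r$, and let $L>10r$. For each of the $2s$ unit lattice vectors $e$, take the box $3re+[-r,r]^s$ together with the axis segment joining it to the origin. Without the origin, these $2s$ sets are disjoint. Let $\Lambda$ be their union, $Q$ the union of the boxes, and $w_Q$ the mean of $w$ over $Q$.

Any site $l$ of a box is reached from the origin by a self-avoiding path within the corresponding set. By \eqref{basic}, $v_0-w_l\le v_0-v_l$ is at most the sum of $d$ over that set. Averaging over $l\in Q$,
\[
v_0-w_Q\le\frac1{2s}\sum_{k\in\Lambda}d_k .
\]
By \eqref{local}, $\av{e^{p'(v_0-w_Q)}}\le C_{r,p'}$ for every $0<p'<s$.

Next put $q=1_Q/|Q|-1/N$ and
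\[
X=-\sum_kq_k\ln t_k=w_Q-\bar w-\sum_kq_k\ln(t_kY_k).
\]
We have $|\hat q|\le1$ and $\sum q_k^2\le r^{-s}$. Splitting the Fourier sum at momentum $1/r$ gives $q\cdot(-\Delta)^{-1}q\le Cr^{2-s}$. So $\Var X\le Cr^{2-s}$ by \eqref{IR}, while $\av X=0$ by translation invariance.

The measure \eqref{joint} is log-concave in $(v,\ln t)$, so the linear function $X$ has a log-concave law. A centered variable with such a law satisfies $\av{e^{c|X|/\sqrt{\Var X}}}\le2$, with $c$ universal \cite{Bor}. Given any $A>0$, we can therefore fix $r$ so large that
\[
\av{e^{A(w_Q-\bar w)}}\le\av{e^{AX}}\le2 .
\]
The first inequality is Jensen's, conditional on $v$. H\"older's inequality, with $p<p'<s$ and $A=pp'/(p'-p)$, now proves \eqref{mom}.

\subsection{The Law of Large Numbers}
Let $\psi$ be smooth with $\psi'$ of compact support, and put $F=N^{-1}\sum f_k\psi(v_k-\bar w)$. With $\bar\zeta=N^{-1}\sum\zeta_k$, the derivative of $F$ in the direction $\xi$ is
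\[
\frac1N\sum_kf_k\,\psi'(v_k-\bar w)\,\big[(\xi_k-\zeta_k)+(\zeta_k-\bar\zeta)\big].
\]
We have $(\xi_k-\zeta_k)^2\le(Y_k/y_k)S_k$, and $Y_k/y_k\le C\sum_{l\in B_k}z_l$ on the support of $\psi'$. Also $\sum_k|\zeta_k-\bar\zeta|\le CL\sum_{\av{kl}}|\zeta_k-\zeta_l|$. By \eqref{resist} and the Schwarz inequality, the squared derivative is at most
\[
\frac C{N^2}\,\Phi''[\xi]\sum_k\big(z_k+L^2e^{\Theta_k}\big).
\]
Hence $\Var F\le CL^2/N\to0$, by \eqref{BL}.

For an integer $1\le j<s$, \eqref{mom} lets us approximate $z_k^j$ in $L^1$, uniformly in $L$, by functions $\psi(\ln z_k)$. Therefore
\begin{equation}\label{lln}
\frac1N\sum_kf_k\big(z_k^j-\av{z_0^j}\big)\to0\qquad\text{in }L^1 .
\end{equation}
Finally, $\eta_k^2=z_k/\sum_lz_l$, and $N^{-1}\sum_lz_l\ge1/D$ by \eqref{basic}. The case $j=1$ of \eqref{lln} gives the first limit in Property A. Moreover,
\[
1\le N^{j-1}\sum_k\eta_k^{2j}=\frac{N^{-1}\sum z_k^j}{(N^{-1}\sum z_k)^j}\le\frac{D^j}N\sum_kz_k^j .
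\]
By \eqref{mom} this quantity is uniformly integrable. By \eqref{lln} its difference from $\av{z_0^j}/\av{z_0}^j$ then tends to zero in $L^1$. Since $2<s$, we may take $j=2$, which completes the proof of Property A.

\begin{thebibliography}{99}
\bibitem{aiz} M.~Aizenman, Commun. Math. Phys. \textbf{86}, 1 (1982).
\bibitem{fro} J.~Fr\"ohlich, Nucl. Phys. B \textbf{200}, 281 (1982).
\bibitem{adc} M.~Aizenman and H.~Duminil-Copin, Ann. Math. \textbf{194}, 163 (2021); corrigendum (2024).
\bibitem{ragin} A.~Ragin, ``Could four-dimensional $\phi^4$ theory exist beyond the usual triviality arguments?'', arXiv:2610.12672.
\bibitem{K} J.R.~Klauder, ``Scalar Field Quantization Without Divergences In All Spacetime Dimensions'', arXiv:1101.1706.
\bibitem{book} J.R.~Klauder, \emph{Beyond Conventional Quantization} (Cambridge University Press, 2000).
\bibitem{K13} J.R.~Klauder, ``Completing Canonical Quantization, and Its Role in Nontrivial Scalar Field Quantization'', arXiv:1308.4658.
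\bibitem{K14} J.R.~Klauder, ``Nontrivial Quantization of $\phi^4_n$, $n\ge2$'', arXiv:1405.0332.
\bibitem{FK} R.~Fantoni and J.R.~Klauder, Phys. Rev. D \textbf{103}, 076013 (2021).
\bibitem{F} R.~Fantoni, ``Continuum limit of the Green function in scaled affine $\varphi^4_4$ quantum Euclidean covariant relativistic field theory'', arXiv:2402.10903.
\bibitem{MP} A.~Magazinov and R.~Peled, ``Concentration inequalities for log-concave distributions with applications to random surface fluctuations'', arXiv:2006.05393.
\bibitem{Kl} B.~Klartag, Probab. Theory Relat. Fields \textbf{145}, 1 (2009).
\bibitem{BC} F.~Barthe and D.~Cordero-Erausquin, ``Invariances in variance estimates'', arXiv:1106.5985.
\bibitem{FKS} E.~Fabes, C.~Kenig and R.~Serapioni, Commun. Partial Differ. Equ. \textbf{7}, 77 (1982).
\bibitem{Kil} T.~Kilpel\"ainen, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{19}, 95 (1994).
\bibitem{HK} P.~Haj\l asz and P.~Koskela, \emph{Sobolev Met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145}, no.~688 (2000).
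\bibitem{BL} H.J.~Brascamp and E.H.~Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
\bibitem{Mosco} U.~Mosco, J. Funct. Anal. \textbf{123}, 368 (1994).
\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.H.~Lieb and B.~Simon, Commun. Math. Phys. \textbf{62}, 1 (1978).
\bibitem{Bis} M.~Biskup, ``Reflection positivity and phase transitions in lattice spin models'', Lecture Notes in Math. \textbf{1970}, 1 (2009).
\bibitem{Bor} C.~Borell, Ark. Mat. \textbf{12}, 239 (1974).
\end{thebibliography}
\end{document}
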